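\documentclass[twocolumn,amsmath,amssymb,aps]{revtex4-1}
\usepackage{bm}
\usepackage[colorlinks,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\mi}{m_\infty}

\begin{document}

\title{Color Coherence and Decoherence in the Recoils of a QCD Antenna}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Medium partons struck by a color dipole are known to be angular ordered when there is a single scattering and the target mass is sent to zero. We remove both restrictions. For a target quark of any mass we obtain the recoil distribution in closed form, at all angles and for any number of energetic legs. The collinear divergence of the massless limit turns into a ring of on-shell recoils. This ring is the only contribution that grows with the length of the medium, and it is not angular ordered even while the dipole is color coherent. We then include contact terms and resum multiple scatterings at finite $N_c$, so that recoils and color decoherence are described together. For a weakly coupled plasma this gives a finite, leading-order result for the dependence of collisional energy loss on the opening angle. Finally, we derive a sum rule: when rescattering is negligible, that dependence is exactly compensated by the medium modification of the radiation emitted as the dipole is created.
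\end{abstract}

\maketitle

\section{Introduction}

A soft gluon couples to the coherent sum of the color charges that it cannot resolve. In vacuum this leads to the angular ordering (AO) of parton showers~\cite{AO}. In a quark-gluon plasma, repeated color exchange erases the correlation between the legs of a dipole within a decoherence time $\tau_d$~\cite{MST,CSI}. The consequences for gluon radiation are understood in increasing detail~\cite{Andres,Dominguez,CMT}. Much less is known about the struck medium partons, although these recoils affect many jet observables~\cite{CaoWang}.

The first calculation of coherence effects on recoils is due to Pablos and Sanjurjo~\cite{PS}. For one scattering off a quark at rest with mass $m\to0$, they found that the azimuthally averaged recoil lies within a cone around each leg, as wide as the dipole itself. They proposed to impose this constraint on elastic scatterings up to the time $\tau_d$. They left two problems open. Their collisional energy loss has a collinear divergence, which they cut off at an undetermined angle $\theta_0$. Their framework also cannot describe the decoherence that the scatterings cause.

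Other work covers neighboring questions. \textsc{Jewel} now checks whether each momentum transfer resolves the dipole, as a Monte Carlo prescription~\cite{Zapp}. A Lindblad equation has been derived for a boosted dipole, with the medium traced out and energy loss neglected~\cite{Arleo}. Finite-time effects on the collisional loss of a parton created in a plasma were studied in linear response~\cite{Peigne,Adil,Gossiaux}. In QED, the reduced ionization of a narrow $e^+e^-$ pair is the Chudakov effect~\cite{Chudakov,BG}.

This Letter solves both open problems at leading order in the coupling. We recover the result of Ref.~\cite{PS} in its limit, but find that it describes only collisions next to the production vertex. The recoils that accumulate along the path follow a different rule.

In Section~\ref{sec:single} we compute the single-scattering distribution exactly in the target mass. In Section~\ref{sec:multi} we resum multiple scatterings. Section~\ref{sec:loss} gives the collisional energy loss in a plasma and the sum rule, and Section~\ref{sec:conc} discusses the scope of the results. The integrals are evaluated in two appendices.

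\section{Color dipole scattering with a quark of arbitrary mass}
\label{sec:single}

Consider massless partons created at the origin, with velocities $v_i=(1,\bm n_i)$ and color generators $T_i^a$. We work in the soft limit, where their energies are taken to infinity at fixed angles. We assume $\sum_iT_i^a=0$; a colored antenna is covered by including the parton that balances its charge. Define
\begin{equation}
C_{ij}=\langle T_i\cdot T_j\rangle\,,\qquad s_{ij}=\sin(\theta_{ij}/2)\,,
\end{equation}
where the average is over the initial color state. Then $C_{ii}=C_i$ is a Casimir and $v_i\cdot v_j=2s_{ij}^2$. For $\gamma^*\to q\bar q$, $g\to q\bar q$, $q\to qg$ and $g\to gg$ one has $C_{12}=-C_F$, $1/2N_c$, $-N_c/2$ and $-N_c/2$, respectively.

The target quark has momentum $p=(m,\bm0)$ and absorbs $q=(\omega,\bm k)$, so the recoil has $p'=p+q$. The mass shell condition gives $Q^2\equiv k^2-\omega^2=2m\omega$. We introduce an angle $\theta_m$ through
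\begin{equation}
u\equiv\frac\omega k=\cos\theta_m\,,\qquad \sigma\equiv\frac Qk=\sin\theta_m\,,
\end{equation}
so that $\tan^2\theta_m=2m/\omega$. If $\theta_i$ is the angle between the recoil and leg $i$, the eikonal denominator is
\begin{equation}
a_i\equiv v_i\cdot q=k\,(\cos\theta_m-\cos\theta_i)\,.
\end{equation}

This vanishes at $\theta_i=\theta_m$, inside the physical region. At that angle the leg is on shell and can travel any distance before it scatters. A mass for the leg only moves the pole, provided its speed exceeds $u$. The pole is regulated by the size of the medium. We take a density $n_0e^{-t/L}$, evaluated at the mean of the interaction times in the amplitude and its conjugate. Each amplitude then contains $\int_0^\infty dt\,e^{ia_it-t/2L}$, and up to a phase the antenna current is
\begin{equation}
J^{a\mu}=\sum_i\frac{T_i^av_i^\mu}{A_i}\,,\quad A_i=a_i+i\epsilon\,,\quad\epsilon=\frac1{2L}\,.
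\label{eq:J}
\end{equation}

One-gluon exchange, which is the crossed version of soft $q\bar q$ emission~\cite{CG}, gives the number of recoils per antenna,
\begin{equation}
\frac{dN}{d\omega\,d\Omega}=\frac{n_0}{2m}\frac{k}{16\pi^3}\frac{g^4}{2N_cQ^4}\langle J^{a\dagger}_\mu B^{\mu\nu}J^a_\nu\rangle\,.
\end{equation}
The spin-averaged tensor of the massive quark is
\begin{equation}
B^{\mu\nu}=(2p+q)^\mu(2p+q)^\nu-q^\mu q^\nu-Q^2g^{\mu\nu}\,.
\end{equation}
Color conservation implies $q\cdot J=-i\epsilon J^0$. The contraction therefore equals $4m^2J^{0\dagger}J^0-Q^2J^\dagger\cdot J$, and
\begin{equation}
\frac{dN}{d\omega\,d\Omega}=\frac{\gamma k}{4\pi^2}\sum_{i,j}C_{ij}\frac{1-\omega s_{ij}^2/m}{A_iA_j^*}\,.
\label{eq:single}
\end{equation}
Here $\gamma=\pi\alpha_s^2n_0/(N_cm\omega^2)$ is the Rutherford rate per unit $\omega$ and per unit Casimir. No expansion in $m/\omega$ or in the angles has been made.

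\emph{Angular distribution.} For a singlet dipole we split the contraction between the legs as in Ref.~\cite{PS}. We write it as $4C_F(W_1+W_2)$, with
\begin{equation}
W_1=\frac14\re\left[\frac{v_1Bv_1}{|A_1|^2}-\frac{v_1Bv_2}{A_1A_2^*}\right]
\end{equation}
and $v_iBv_j=4m^2+2m(a_i+a_j)-2Q^2s_{ij}^2$. Only $A_2$ depends on the azimuth $\phi$ around leg 1. The azimuthal average of $1/A_2$ is $1/R$, where
\begin{equation}
R=\prod_\pm\sqrt{\omega+i\epsilon-k\cos(\theta_1\pm\theta_{12})}
\end{equation}
with principal roots. Setting $X=k\cos\theta_1-\omega\cos\theta_{12}-i\epsilon$, we obtain
\begin{align}
\int\frac{d\phi}{2\pi}W_1=\re\bigg[&\frac{m}{2A_1}\Big(1+\frac X{R^*}\Big)\nonumber\\
&+\frac{m^2}{|A_1|^2}-\frac{m^2}{A_1R^*}\bigg]\,.
\label{eq:azim}
\end{align}
At $\epsilon=0$ one has $R^2=X^2-Q^2\sin^2\theta_{12}$. A similar smoothed step function occurs for radiation off massive legs~\cite{Armesto}. When $\theta_1$, $\theta_{12}$ and $|\theta_1-\theta_{12}|$ are all much larger than $\theta_m$, we have $R\to|X|$ and the second line is of higher order in $m$. What remains is
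\begin{equation}
\frac m\omega\,\frac{\Theta(\theta_{12}-\theta_1)}{1-\cos\theta_1}\,,
\end{equation}
which is the main result of Ref.~\cite{PS}.

This limit is not uniform, because the term $m^2/|A_1|^2$ contains the distribution
\begin{equation}
\frac1{|A_1|^2}=2\pi L\,\delta(a_1)+\mathrm{Pf}\frac1{a_1^2}+O(1/L)\,,
\label{eq:ring}
\end{equation}
where Pf is the Hadamard finite part. The delta function places recoils on a ring of radius $\theta_m$ around the leg, and it is the only term that grows with $L$. For $\theta_{12}<\theta_m/2$, \emph{the rings lie entirely outside both AO cones}. For a narrow dipole this happens even when $\omega\gg m$.

\emph{Energy spectrum.} The integral over the recoil direction is done for any $L$ in App.~\ref{app:angle}. It involves a collision length $\ell$ and a scaled opening angle $x_{ij}$,
\begin{equation}
\ell=\frac k{\pi Q^2}\,,\qquad x_{ij}=\frac{s_{ij}}\sigma\,.
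\end{equation}
Up to terms that vanish as $L\to\infty$ at fixed angles,
\begin{align}
\frac{dN}{d\omega}=\gamma\Big[&(L-\ell)\sum_iC_i\nonumber\\
&+\ell\sum_{i\ne j}C_{ij}\,(1-2u^2x_{ij}^2)\,h(x_{ij})\Big]\,,
\label{eq:spec}
\end{align}
where
\begin{equation}
h(x)=\int_0^1\frac{d\tau}{x^2(1-\tau^2)+\tau^2}=\frac{\arccos x}{x\sqrt{1-x^2}}\,.
\label{eq:h}
\end{equation}
For $x>1$ this reads $\operatorname{arccosh}x/(x\sqrt{x^2-1})$. The spectrum is finite without any angular cutoff. For a singlet its two limits are
\begin{equation}
\frac{dN/d\omega}{2C_F\gamma}\simeq
\begin{cases}
L+\dfrac1{\pi m}\ln\dfrac{2s_{12}}{\theta_0}\,,&x_{12}\gg1\,,\\[3mm]
L-\dfrac1{Q\theta_{12}}\,,&x_{12}\ll1\,,
\end{cases}
\label{eq:limits}
\end{equation}
with
\begin{equation}
\theta_0=e^{1/2}\sqrt{2m/\omega}\,.
\end{equation}

The first line of Eq.~\eqref{eq:limits} contains the logarithm of Ref.~\cite{PS} and determines its cutoff. It also shows that the angular-ordered recoils are a one-time contribution, equivalent to an extra path of order $1/m$. In the second line, a narrow dipole fails to scatter until its size reaches $1/Q$. This delay is much longer than $\ell$, and it is absent if $m\to0$ is taken first.

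One ordering property holds for all $m/\omega$. The integrand in Eq.~\eqref{eq:h} shows that $h$ decreases with $x$ while $x^2h$ increases. The singlet yield in Eq.~\eqref{eq:spec} thus increases strictly with $\theta_{12}$ at every recoil energy.

\section{Multiple scatterings and color decoherence}
\label{sec:multi}

We now allow any number of collisions. We make the usual weak-coupling assumptions: each collision is treated in the Born approximation, different collisions are independent, and their duration $\sim\ell$ is much shorter than the mean free path $\lambda$. For $x_{ij}\gtrsim1$ the interference ends after a time of order $\ell$, before rescattering can affect it. We therefore need the resummation only for a cluster of legs with $x_{ij}\ll1$.

In such a cluster the relative phases $(a_i-a_j)t$ change by $O(x_{ij})$ during one collision. The legs can then be frozen at the transverse positions $\bm r_i=\bm n_{i\perp}t$. The amplitude is that of one on-shell parton, with its color generator replaced by
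\begin{equation}
V^a=\sum_ie^{-i\bm q_\perp\cdot\bm r_i}\,T_i^a\,.
\end{equation}
Let $d\Gamma$ be the elastic rate of one energetic parton per unit Casimir, differential in $q$ and in the recoil momentum. It may depend on time and include moving targets, gluon targets and screening. We require only symmetry under $\bm q_\perp\to-\bm q_\perp$ after integration over the other variables.

If the legs have the color density matrix $\hat\rho$, recoils are produced at the rate $d\Gamma\,\mathrm{Tr}(V^a\hat\rho V^{a\dagger})$. Unitarity fixes the absorptive part of the contact terms, so that
\begin{equation}
\frac{d\hat\rho}{dt}=\int d\Gamma\Big[V^a\hat\rho V^{a\dagger}-\frac12\{V^{a\dagger}V^a,\hat\rho\}\Big]\,.
\label{eq:lind}
\end{equation}
The dispersive part does not contribute. On a single leg it is a phase proportional to the Casimir. Between two legs it involves a field commutator at spacelike separation, which vanishes. Equation~\eqref{eq:lind} is the master equation of Ref.~\cite{Arleo} on fixed trajectories. We access the recoils by leaving its first term unintegrated.

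The recoil rate depends only on the averages $\langle T_i\cdot T_j\rangle$, and these obey closed equations for any number of legs. Let $G(\bm r)=\int d\Gamma\cos(\bm q_\perp\cdot\bm r)$ and $\bm r_{ij}=\bm r_i-\bm r_j$. For any color operator $O$, Eq.~\eqref{eq:lind} gives
\begin{equation}
\frac{d\langle O\rangle}{dt}=-\frac12\sum_{l,l'}G(\bm r_{ll'})\big\langle[T_l^a,[T_{l'}^a,O]]\big\rangle\,.
\end{equation}
Take $O=T_i\cdot T_j$ with $i\neq j$. Only $l,l'\in\{i,j\}$ contribute. For $l=l'$ the double commutator is $N_cO$. For $l\ne l'$ it is $-N_cO$, because $[T_i^a+T_j^a,O]=0$. Hence $\langle T_i\cdot T_j\rangle=C_{ij}S_{ij}(t)$, with
\begin{equation}
S_{ij}(t)=\exp\Big\{-N_c\int_0^tdt'\,[G(\bm0)-G(\bm r_{ij}(t'))]\Big\}\,.
\label{eq:S}
\end{equation}
This is the factor $1-\Delta_{\rm med}$ known from antenna radiation~\cite{MST,CSI}. The recoil spectrum, to all orders in opacity and at finite $N_c$, is therefore
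\begin{equation}
\frac{dN}{dt}=d\Gamma\sum_{i,j}C_{ij}\,S_{ij}(t)\cos(\bm q_\perp\cdot\bm r_{ij})\,.
\label{eq:rate}
\end{equation}

For a singlet the sum is $2C_F[1-S_{12}\cos(\bm q_\perp\cdot\bm r_{12})]$. Its azimuthal average is $2C_F[1-S_{12}J_0(q_\perp r_{12})]$. Once $q_\perp r_{12}\gg1$, recoils appear at the rate of two independent quarks, whatever their angle and even if $S_{12}\simeq1$. Coherence also produces an anisotropy,
\begin{equation}
\langle\cos2\varphi\rangle=\frac{S_{12}J_2(q_\perp r_{12})}{1-S_{12}J_0(q_\perp r_{12})}\,,
\end{equation}
where $\varphi$ is the angle between $\bm q_\perp$ and the dipole plane. It equals $1/2$ for a coherent, unresolved singlet and vanishes after decoherence.

Equations~\eqref{eq:single} and \eqref{eq:rate} can be combined into one expression,
\begin{align}
\frac{dN}{d\omega\,d\Omega}&=\frac{\gamma k}{4\pi^2}\sum_{i,j}C_{ij}\frac{1-\omega s_{ij}^2/m}{A_iA_j^*}\,\Phi_{ij}\,,\nonumber\\
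\Phi_{ij}&=1+\int_0^\infty dt\,\frac{dS_{ij}}{dt}\,e^{i(a_i-a_j)t-t/L}\,.
\label{eq:master}
\end{align}
This reduces to Eq.~\eqref{eq:single} if $S_{ij}\simeq1$ while the interference lasts. Integration by parts gives
\begin{equation}
\frac{\Phi_{ij}}{A_iA_j^*}=\Big(\frac i{A_i}-\frac i{A_j^*}\Big)\int_0^\infty\! dt\,S_{ij}\,e^{i(a_i-a_j)t-t/L}\,.
\end{equation}
For $x_{ij}\ll1$ and $L\gg\ell$ the prefactor becomes $2\pi\delta(a_i)$, and we recover the time integral of Eq.~\eqref{eq:rate}. The two domains overlap because $\ell\ll\lambda$. Equation~\eqref{eq:master} is thus a matched formula, valid at leading order in $\ell/\lambda$ for all opening angles. It applies to observables that are smooth in the recoil momentum, and does not describe the line shape of the rings.

\section{Collisional energy loss of a color dipole in a plasma}
\label{sec:loss}

We turn to a weakly coupled plasma with temperature $T$, Debye mass $m_D$ and asymptotic gluon mass $\mi=m_D/\sqrt2$. The mean energy transferred to the recoils has the form
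\begin{equation}
\Delta E=\sum_i\Delta E_i+\sum_{i\ne j}C_{ij}\,\E(\theta_{ij})\,.
\label{eq:dE}
\end{equation}
The single-leg terms $\Delta E_i$ grow with $L$ at the usual collisional rate and do not depend on the opening angles. All the angular dependence is in $\E$, which contributes $-2C_F\E$ for a singlet. From here on we drop the pair indices.

\emph{Narrow dipoles.} For $\theta\ll1$ we use Eq.~\eqref{eq:rate} with two known results for soft transfers~\cite{AGZ,GMT},
\begin{align}
\frac{d\Gamma}{d^2q_\perp}&=\frac{\alpha_sT}\pi\frac{m_D^2}{q_\perp^2(q_\perp^2+m_D^2)}\,,\label{eq:AGZ}\\
\int d\omega\,\omega\frac{d\Gamma}{d\omega\,d^2q_\perp}&=\frac{\alpha_s}{2\pi}\frac{\mi^2}{q_\perp^2+\mi^2}\,.\label{eq:GMT}
\end{align}
The second is the longitudinal diffusion kernel of Ref.~\cite{GMT} divided by $2T$.

The tail of Eq.~\eqref{eq:GMT} continues unchanged to $q_\perp\gtrsim T$. Indeed, a massless target with momentum $p$ receives $\omega=(q_\perp^2+2\bm p_\perp\cdot\bm q_\perp)/(2v\cdot p)$. Multiplying by the flux $v\cdot p/|\bm p|$ and the cross section $\propto q_\perp^{-4}$, and averaging over $\bm p$, leaves a pure $q_\perp^{-2}$ law. The Bose and Pauli terms are symmetric under $p\leftrightarrow p'$ and do not contribute to this odd moment.

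The Fourier transform of Eq.~\eqref{eq:GMT} is $\alpha_s\mi^2K_0(\mi r)$. For a uniform plasma of length $L$ we obtain
\begin{equation}
\E(\theta)=\alpha_s\mi^2\int_0^Ldt\,S(t)\,K_0(\mi\theta t)\,.
\label{eq:narrow}
\end{equation}
The integral needs neither a collinear nor a soft cutoff. The upper limit on $q_\perp$, on which $\Delta E_i$ depends logarithmically, has been sent to infinity. For $S=1$ the integrand has the form of the abelian Chudakov effect~\cite{BG}.

As long as the relevant dipole sizes exceed $1/T$, Eqs.~\eqref{eq:S} and \eqref{eq:AGZ} give
\begin{equation}
\ln S=-\frac{\theta_d}\theta\int_0^{m_D\theta t}\!dz\Big[K_0(z)+\gamma_E+\ln\frac z2\Big]\,,
\end{equation}
where $\theta_d=2\alpha_sN_cT/m_D=O(g)$. Define $\tau_d$ by $S(\tau_d)=1/e$, and let $\theta_c$ be the angle at which $\tau_d=L$. For $\theta\ll\theta_d$ one has $S\simeq\exp(-t^3/\tau_d^3)$ with logarithmic accuracy. A thick medium, $\theta_c\ll\theta_d$, then has three regimes:
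\begin{equation}
\frac{\E}{\alpha_s\mi^2}\simeq
\begin{cases}
L\ln\dfrac1{m_D\theta L}\,,&\theta\ll\theta_c\,,\\[3mm]
c_0\tau_d\ln\dfrac1{m_D\theta\tau_d}\,,&\theta_c\ll\theta\ll\theta_d\,,\\[3mm]
\dfrac\pi{2\mi\theta}\,,&\theta_d\ll\theta\ll1\,.
\end{cases}
\label{eq:regimes}
\end{equation}
Here $c_0=\int_0^\infty dy\,e^{-y^3}$, and the first two lines keep the leading logarithm. The interference is ended by the edge of the medium, by decoherence and by screening, respectively. Only in the first regime is it proportional to $L$.

\emph{Wide dipoles.} For $\theta\gg\theta_d$ we can set $S=1$, and linear response applies at any angle. We take $L\gg1/(m_D\theta)$. The net energy absorbed from the current \eqref{eq:J} is
\begin{equation}
g^2\!\int_{\omega>0}\!\frac{d^4q}{(2\pi)^4}\,\omega\,\big\langle\rho_LJ^{0\dagger}J^0+\rho_T\bm J_T^\dagger\cdot\bm J_T\big\rangle\,,
\label{eq:linresp}
\end{equation}
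where $\bm J_T$ is transverse to $\bm k$. Now $\omega$ and $k$ are independent, and we keep the notation $u=\omega/k$, $\sigma^2=1-u^2$, $x=s/\sigma$. The hard thermal loop (HTL) spectral functions~\cite{Weldon} are
\begin{equation}
\rho_L=\im\frac{-2}{k^2+M_L^2}\,,\quad\sigma^2\rho_T=\im\frac2{k^2+M_T^2}\,,
\end{equation}
evaluated at $u+i0$, with $\re M_{L,T}\geq0$ and
\begin{align}
M_L^2&=m_D^2\Big[1-\frac u2\ln\frac{u+1}{u-1}\Big]\,,\nonumber\\
M_T^2&=\frac{\mi^2}{\sigma^2}-\frac{M_L^2}2\,.
\label{eq:M}
\end{align}
Recoils correspond to the spacelike region $u<1$.

By current conservation, a pair of legs enters $\bm J_T^\dagger\cdot\bm J_T$ with the weight $\cos\theta-u^2=\sigma^2(1-2x^2)$. The average of $\re(1/A_iA_j^*)$ over directions is $h(x)/Q^2$, as before. The remaining $k$ integral at fixed $u$ is
\begin{equation}
\int_0^\infty dk\,k^2\im\frac1{k^2+M^2}=-\frac\pi2\im M\,.
\label{eq:kint}
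\end{equation}
We find
\begin{equation}
\E=\frac{\alpha_s}\pi\int_0^1\frac{u\,du}{\sigma^2}\,h(x)\im\big[M_L-(1-2x^2)M_T\big]\,.
\label{eq:wide}
\end{equation}
The integrand of Eq.~\eqref{eq:kint} falls as $k^{-2}$. Transfers $k\gtrsim T$, for which the HTL approximation fails, are thus suppressed by $m_D/T\sim g$ up to logarithms. The energetic angular-ordered recoils belong to this subleading region.

Since $\im M_L>0>\im M_T$ for $0<u<1$, the monotonicity of $h$ and $x^2h$ implies that Eq.~\eqref{eq:wide} decreases strictly with $\theta$. In App.~\ref{app:sum} we show that it tends to $\pi\alpha_s\mi/2\theta$ at small angles. This agrees with the last line of Eq.~\eqref{eq:regimes}, which was obtained by a different route. Together, Eqs.~\eqref{eq:narrow} and \eqref{eq:wide} cover all opening angles.

\emph{Sum rule.} The timelike region of Eq.~\eqref{eq:linresp} describes the plasmons radiated when the antenna is created. Their dispersion modifies the vacuum spectrum, which is the Ter-Mikayelian effect~\cite{DG}. Let $\E_{\rm pl}$ be the interference term in the energy of plasmons with $k<\Lambda$. We prove in App.~\ref{app:sum} that, within the HTL theory and at any fixed $\theta$,
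\begin{equation}
\E+\E_{\rm pl}=-\frac{2\alpha_s}\pi\Lambda\Big[\ln\frac{2\Lambda\sin(\theta/2)}{\mi}-1\Big]\,,
\label{eq:sumrule}
\end{equation}
up to terms that vanish as $\Lambda\to\infty$. The angular dependence of the right-hand side does not involve the medium, and is that of vacuum radiation. Hence \emph{the angular dependence of the energy given to recoils is exactly compensated by the change in the radiated energy}.

Causality explains this cancellation. Points on two different lightlike legs are spacelike separated, so the plasma response to one leg can do no work on the other. At order $\alpha_sm_D$, a wider singlet deposits more energy in recoils, but the medium does not take more energy from its legs. Estimates of the angle-dependent $Z$ mass shift suggested in Ref.~\cite{PS} must therefore include both terms, weighted by how much of each escapes the jet cones. Radiation induced by rescattering is a separate contribution, not constrained by Eq.~\eqref{eq:sumrule}.

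\section{Summary and Outlook}
\label{sec:conc}

We have computed the recoil distribution of a QCD antenna for arbitrary target mass and extended it to all orders in opacity. Angular ordering holds for collisions next to the production vertex, at angles well above $\sqrt{2m/\omega}$. Later collisions have ordinary on-shell kinematics, and coherence changes their rate according to Eq.~\eqref{eq:rate}. The resulting interference term in the collisional energy loss is finite. It is given by Eqs.~\eqref{eq:narrow} and \eqref{eq:wide}, and for wide dipoles it obeys the sum rule \eqref{eq:sumrule}.

For event generators, a cone veto applied up to $\tau_d$ would discard recoils that are in fact produced. The inclusive spectrum of a narrow singlet is obtained instead by sampling ordinary collisions at the rate $4C_F\,d\Gamma$ and accepting them with probability $[1-S\cos(\bm q_\perp\cdot\bm r)]/2$. This supplies a calculated weight for resolution criteria such as that of Ref.~\cite{Zapp}.

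Our results assume eikonal legs with negligible formation time, and they describe each recoil at the moment it is produced. The off-shell distribution of Section~\ref{sec:single} is for quark targets. Gluon targets are included in the on-shell rate and in the HTL response, which is sufficient for the energy loss at leading order. We have not computed the relative $O(g)$ corrections. They may be sizable at realistic couplings, where $\theta_d$ is not small and the regimes of Eq.~\eqref{eq:regimes} are not well separated.

\appendix

\section{Integral over the recoil direction}
\label{app:angle}

Let $\mathcal K$ be the average of $\re(1/A_iA_j^*)$ over the direction of $\bm k$, and let $s=s_{ij}$. Writing both denominators as time integrals,
\begin{equation}
\mathcal K=\int_0^\infty\!dt\,dt'\,e^{-\epsilon(t+t')}\cos[\omega(t-t')]\frac{\sin kr}{kr}\,,
\end{equation}
with $r^2=|\bm n_it-\bm n_jt'|^2=(t-t')^2+4s^2tt'$. Set $t=ye^\eta/2$ and $t'=ye^{-\eta}/2$. Then $dt\,dt'=y\,dy\,d\eta/2$ and $r=yb$, where $b^2=\sinh^2\eta+s^2$. The $y$ integral is the Laplace transform of a sine, and the result is even in $\eta$:
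\begin{equation}
\mathcal K=\re\int_0^\infty\frac{d\eta}{k^2b^2+(\epsilon\cosh\eta-i\omega\sinh\eta)^2}\,.
\end{equation}
With $\tau=\tanh\eta$ this becomes
\begin{equation}
\mathcal K=\re\int_0^1\frac{d\tau}{k^2[\tau^2+s^2(1-\tau^2)]-(\omega\tau+i\epsilon)^2}\,.
\label{eq:K}
\end{equation}
This holds for any $L$, and for both spacelike and timelike $q$.

For $s>0$ and $Q^2>0$ the denominator at $\epsilon=0$ is $Q^2[x^2(1-\tau^2)+\tau^2]$. It does not vanish, so $\mathcal K\to h(x)/Q^2$. For $i=j$, direct integration over $\cos\theta_i$ gives
\begin{align}
\mathcal K&=\frac1{2k\epsilon}\sum_\pm\arctan\frac{k\pm\omega}\epsilon\nonumber\\
&=\frac{\pi L}k-\frac1{Q^2}+O(\epsilon^2)\,.
\end{align}
Inserting both results in Eq.~\eqref{eq:single} yields Eq.~\eqref{eq:spec}. Equation~\eqref{eq:limits} follows from $h\simeq\ln(2x)/x^2$ at large $x$ and $h\simeq\pi/2x$ at small $x$.

The exponential profile is not essential. Take a slowly varying density $n(t)$ with $n(0)=n_0$ and $\int_0^\infty n\,dt=n_0L$. At fixed $t-t'$, the integral over the mean time starts at $|t-t'|/2$ and gives $n_0(L-|t-t'|/2)+O(1/L)$. Its Fourier transform reproduces Eq.~\eqref{eq:ring}.

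\section{Contour integrals}
\label{app:sum}

\emph{Analyticity.} Let $u$ lie in the open first quadrant, so that $\im u^2>0$, and take $\re\sigma>0$. Equation~\eqref{eq:M} can be written as
\begin{align}
M_L^2&=m_D^2\int_0^1dc\,\frac{c^2}{c^2-u^2}\,,\nonumber\\
M_T^2&=\mi^2\Big(1-\frac1{1-u^2}\Big)\int_0^1dc\,\frac{1-c^2}{c^2-u^2}\,.
\end{align}
Both integrals have positive imaginary part, and the factor in parentheses has negative imaginary part. Neither $M_L^2$ nor $M_T^2$ can then be zero or negative, so $M_L$ and $M_T$ are analytic in the quadrant.

They are real on the imaginary axis. For real $u>1$ they are purely imaginary, as is $\sigma=-i\sqrt{u^2-1}$. At large $|u|$ both equal $im_D/(\sqrt3u)+O(u^{-3})$. Near $u=1$,
\begin{equation}
M_T=\frac{\mi}\sigma+O(\sigma\ln\sigma)\,,\quad M_L=O(|\ln\sigma|^{1/2})\,.
\end{equation}

We integrate around the boundary of the quadrant, passing above $u=1$ on a small arc from $\sigma=\delta$ to $\sigma=-i\delta$. For both integrands below, the imaginary axis gives a real contribution and the arc at infinity gives none. The imaginary parts from the real axis and from the small arc must therefore cancel.

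\emph{Small angles.} We have $xh(x)\le\pi/2$, with equality as $x\to0$. The term with $x^2h$ in Eq.~\eqref{eq:wide} vanishes as $s\to0$, because $\im M_T=O(\sigma)$. Dominated convergence then gives
\begin{equation}
\lim_{s\to0}s\,\E=\frac{\alpha_s}2\int_0^1du\,\im f\,,\quad f=\frac u\sigma(M_L-M_T)\,.
\end{equation}
The function $f$ is real for $u>1$ and falls as $u^{-3}$. On the small arc $f\,du\simeq\mi\,d\sigma/\sigma$, which integrates to $-i\pi\mi/2$. Thus $\int_0^1du\,\im f=\pi\mi/2$, and $\E\to\pi\alpha_s\mi/2\theta$.

\emph{Sum rule.} By Eq.~\eqref{eq:K}, $k^2\mathcal K\to\re I(u+i0)$ on both sides of the light cone, where
\begin{equation}
I(u)=\int_0^1\frac{d\tau}{s^2(1-\tau^2)+\sigma^2\tau^2}=\frac{h(s/\sigma)}{\sigma^2}\,.
\end{equation}
This function is analytic in the quadrant and is $O(1/u)$ at infinity. Near $u=1$ it equals $s^{-2}\ln(2s/\sigma)+O(\sigma^2\ln\sigma)$. Define
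\begin{equation}
F=\frac{\alpha_s}\pi\,u\,I(u)\Big[M_L-\Big(1-\frac{2s^2}{\sigma^2}\Big)M_T\Big]\,,
\end{equation}
which falls as $u^{-3}$.

The steps that led to Eq.~\eqref{eq:wide} give, on either side of $u=1$, the product of $\re I$ and the imaginary part of the bracket. For $u<1$, $I$ is real. For $u>1$, the bracket is purely imaginary. In both cases the energy per unit $u$ is $\im F$. The interval $u<1$ gives $\E$, and the interval $u>\sqrt{1+\delta^2}$ gives $\E_{\rm pl}$. Transverse plasmons have $k=|M_T|$, so the cutoff is $\Lambda=\mi/\delta+O(\delta\ln\delta)$. The longitudinal term is integrable at $u=1$ and is insensitive to the cutoff.

On the small arc, $u\,du=-\sigma\,d\sigma$ gives
\begin{equation}
F\,du=\frac{2\alpha_s\mi}\pi\,d\Big[\frac{\ln(2s/\sigma)-1}\sigma\Big]+O(\ln^2\sigma)\,d\sigma\,.
\end{equation}
Evaluating this between $\sigma=\delta$ and $\sigma=-i\delta$,
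\begin{equation}
\im\int_{\rm arc}\!F\,du=\frac{2\alpha_s\mi}{\pi\delta}\Big[\ln\frac{2s}\delta-1\Big]+O(\delta\ln^2\delta)\,.
\end{equation}
The sum $\E+\E_{\rm pl}$ is minus this quantity, which proves Eq.~\eqref{eq:sumrule}.

As a check, at small $s$ the plasmon term can be integrated directly. Keeping $M_T=\mi/\sigma$ and substituting $|\sigma|=s/\sinh y$ gives
\begin{equation}
\E_{\rm pl}\simeq-\frac{\alpha_s\mi}{\pi s}\int_0^Ydy\Big[\frac y{\sinh y}+2y\sinh y\Big]\,,
\end{equation}
with $\sinh Y=s\Lambda/\mi$. At large $Y$ the second term reproduces the right-hand side of Eq.~\eqref{eq:sumrule}. The first gives $-\pi\alpha_s\mi/4s$, which cancels $\E$.

\end{document}
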